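\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sg}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}
\newcommand{\sub}{\subseteq}
\newcommand{\lo}{^{\triangledown}}
\newcommand{\up}{^{\vartriangle}}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Canonical extensions and saturated polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldblatt proved that the stable set lattices of an ultraproduct-closed class of polarities generate a variety closed under canonical extensions. We give a short direct proof. It rests on one elementary lemma, which extends certain lattice homomorphisms to complete homomorphisms on the canonical extension. Boolean products, MacNeille completions and morphisms of polarities are not needed. The argument also covers lattices with first-order definable operators.
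\end{abstract}

\maketitle

\section{From Fine's theorem to polarities}

Fine \cite{Fine} showed in 1975 that the modal logic of an elementary class of Kripke frames is valid in its canonical frames. Goldblatt \cite{G89} recast this as a theorem on the Boolean algebras with operators of J\'onsson and Tarski \cite{JT}. After Gehrke and Harding \cite{GH} had defined canonical extensions for all bounded lattices, he obtained the following non-distributive version \cite[Corollary 7.2]{G18}:
\begin{enumerate}
\item[(1)] if a class $\cS$ of polarities is closed under ultraproducts, then the variety generated by the stable set lattices of its members is closed under canonical extensions.
\end{enumerate}

The proof in \cite{G18} combines four results by means of an axiomatic scheme called a canonicity framework. First, canonical extension preserves injective and surjective homomorphisms \cite{GH}. Second, an ultraproduct of stable set lattices embeds in the stable set lattice of the ultraproduct. Third, the canonical extension of a stable set lattice embeds in the stable set lattice of an ultrapower. This is deduced from a theorem of Gehrke, Harding and Venema \cite{GHV} on MacNeille completions. Fourth, the canonical extension of a direct product is a product of canonical extensions of ultraproducts, a fact from the theory of Boolean products \cite{GH,GJ}.

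The same route is taken in \cite{Gdef} for lattices with operators. A later proof \cite{Gmor} obtains the third result from a duality theory for bounded morphisms of polarities, applied to saturated structures, and then appeals to the framework again.

Here we prove (1) without the framework and without quoting any of the four results. The idea is to work with arbitrary homomorphisms from a fixed lattice into stable set lattices, and to ask when they extend to its canonical extension. Lemma \ref{ext} gives a sufficient condition. Surjections satisfy it, which takes care of homomorphic images. Saturated models satisfy it too, which takes care of subalgebras and products together. The canonical extension of a product never has to be analysed. Apart from basic definitions and the description of a generated variety by $\mathbf{HSP}$, we use only \L o\'s's theorem and the existence of $\omega$-saturated ultrapowers. The earlier proofs use both of these as well.

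Several of the ingredients have earlier sources. The plan of forming an ultraproduct for each point to be accounted for, and then saturating it, is Fine's; see the account in \cite[Section 3]{Gfine}. The two formulas in Lemma \ref{ext} are the usual lower and upper extension formulas of \cite{GH}, and the lower one defines the embedding of \cite{GHV}. That embedding theorem is the closest precursor of Lemmas \ref{ext} and \ref{sat}. A related universal property is well known for distributive lattices (see \cite[Section 2]{Cou}). Saturation arguments like the one in Lemma \ref{sat} are applied to polarities in \cite{CPT,Gmor,DMPW}. What we add is the criterion of Lemma \ref{ext} and the reduction of the whole of (1) to it.

Section \ref{sec:can} proves the extension lemma, Section \ref{sec:pol} applies it to polarities, and Section \ref{sec:var} deduces (1). Section \ref{sec:op}, which is not needed for (1), treats additional operations.

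\section{Extending homomorphisms}\label{sec:can}

Lattices are bounded, and homomorphisms and sublattices respect $0$ and $1$. Filters and ideals are non-empty and may be improper. The letter $F$ always denotes a filter and $I$ an ideal. A subset of a complete lattice is \emph{join-dense} if every element is a join of members of it, and \emph{meet-dense} dually. A homomorphism is \emph{complete} if it preserves all joins and meets.

The \emph{canonical extension} of a lattice $\LL$ is a complete lattice $\LL^\sg$ that has $\LL$ as a sublattice and is dense and compact over it \cite{GH}. In terms of the filters and ideals of $\LL$, these two conditions read as follows.
\begin{enumerate}
\item[(D)] The elements $\meet F$ are join-dense in $\LL^\sg$, and the elements $\join I$ are meet-dense.
\item[(C)] $\meet F\le\join I$ if, and only if, $F\cap I\ne\emptyset$.
\end{enumerate}

Let $h\colon\LL\to\C$ be a homomorphism into a complete lattice. Call $c\in\C$
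\begin{itemize}
\item \emph{$h$-compact} if $c\le\join h[I]$ always implies $c\le ha$ for some $a\in I$;
\item \emph{$h$-cocompact} if $\meet h[F]\le c$ always implies $ha\le c$ for some $a\in F$.
\end{itemize}
Call $h$ \emph{tight} if the $h$-compact elements are join-dense in $\C$ and the $h$-cocompact elements are meet-dense.

\begin{lemma}\label{ext}
Every tight homomorphism $h\colon\LL\to\C$ extends to a complete homomorphism $\bar h\colon\LL^\sg\to\C$.
\end{lemma}

\begin{proof}
For $u\in\LL^\sg$ put
\[\textstyle
h\lo u=\join\{\meet h[F]:\meet F\le u\},\qquad
h\up u=\meet\{\join h[I]:u\le\join I\}.
\]
If $\meet F\le u\le\join I$, then $F$ meets $I$ by (C), so $\meet h[F]\le\join h[I]$. Hence $h\lo u\le h\up u$. For $a\in\LL$, the principal filter and ideal of $a$ give $ha\le h\lo a\le h\up a\le ha$, so both maps extend $h$.

Let $c$ be $h$-compact, and let $F_c$ be the filter $\{a\in\LL:c\le ha\}$. For any ideal $I$,
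\[\textstyle
c\le\join h[I]\quad\text{iff}\quad F_c\cap I\ne\emptyset\quad\text{iff}\quad\meet F_c\le\join I.
\]
Letting $I$ range over the ideals with $u\le\join I$, and using (D), we get
\begin{equation}\label{key}\textstyle
c\le h\up u\quad\text{iff}\quad\meet F_c\le u.
\end{equation}
Thus for any $S\sub\LL^\sg$, the same $h$-compact elements lie below $h\up(\meet S)$ as below $\meet h\up[S]$. These elements are join-dense, so $h\up$ preserves all meets. Dually, $h\lo$ preserves all joins.

Finally, if $c$ is $h$-compact and $c\le h\up u$, then \eqref{key} gives $c\le\meet h[F_c]\le h\lo u$. By join-density $h\up u\le h\lo u$. So the two maps coincide, and we take $\bar h$ to be this map.
\end{proof}

As a first application we recover a fact from \cite{GH}.

\begin{corollary}\label{onto}
If $h\colon\B\to\LL$ is a surjective homomorphism, then $h$ is tight as a map into $\LL^\sg$, and $\bar h\colon\B^\sg\to\LL^\sg$ is surjective.
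\end{corollary}

\begin{proof}
Being surjective, $h$ maps ideals onto ideals. So by (C), the meet of any filter of $\LL$ is $h$-compact. Dually, the join of any ideal of $\LL$ is $h$-cocompact. Hence $h$ is tight by (D). The image of $\bar h$ includes $\LL$ and is closed under all joins and meets, so by (D) it is $\LL^\sg$.
\end{proof}

\section{Saturated polarities}\label{sec:pol}

A \emph{polarity} is a triple $P=(X,Y,R)$ with $R\sub X\times Y$. For $A\sub X$ and $E\sub Y$, put
\[
\rho A=\{y\in Y:xRy\text{ for all }x\in A\},\qquad
\lam E=\{x\in X:xRy\text{ for all }y\in E\}.
\]
The set $A$ is \emph{stable} if $A=\lam\rho A$. Every set $\lam E$ is stable. Under inclusion the stable sets form the complete \emph{stable set lattice} $P^+$, where meets are intersections and the join of a family is $\lam\rho$ of its union. Write $|x|=\lam\rho\{x\}$ for the least stable set containing $x$. A stable set $A$ is the union of the $|x|$ with $x\in A$, and the intersection of the $\lam\{y\}$ with $y\in\rho A$. So the sets $|x|$ are join-dense in $P^+$, and the sets $\lam\{y\}$ are meet-dense.

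For a lattice $\B$, a \emph{$\B$-model} is a pair $(P,h)$ with $h\colon\B\to P^+$ a homomorphism. We regard it as a first-order structure with sorts $X$ and $Y$, the relation $R$, and a unary predicate $ha$ on $X$ for each $a\in\B$. Such a structure is a $\B$-model exactly when, for all $a,b\in\B$,
\[
h(a\land b)=ha\cap hb,\qquad h(a\lor b)=\lam\rho(ha\cup hb),\qquad h1=X,\qquad h0=\lam Y.
\]
(With $a=b$, the second equation says that $ha$ is stable.) Each of these equations is expressed by a first-order sentence. By \L o\'s's theorem, an ultraproduct of $\B$-models is therefore a $\B$-model, based on the ultraproduct of their polarities.

A structure is \emph{$\omega$-saturated} if it realises every set of formulas, in a fixed finite list of variables and parameters, whose finite subsets it realises. We use the standard fact that \emph{every structure, for a language of any size, has an $\omega$-saturated ultrapower} \cite[Theorems 6.1.4 and 6.1.8]{CK}.

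\begin{lemma}\label{sat}
If $(P,h)$ is an $\omega$-saturated $\B$-model, then each $|x|$ is $h$-compact and each $\lam\{y\}$ is $h$-cocompact. Hence $h$ is tight.
\end{lemma}

\begin{proof}
Suppose $x\notin ha$ for every $a$ in an ideal $I$. Consider the following conditions on $y\in Y$:
\[
\text{not }xRy,\qquad y\in\rho(ha)\quad(a\in I).
\]
Any finitely many of them can be met: if $a\in I$ is the join of the elements involved, then $x\notin ha=\lam\rho(ha)$, so some $y\in\rho(ha)$ is not related to $x$. By saturation, some $y$ meets them all. The stable set $\lam\{y\}$ then includes every $ha$ with $a\in I$ and omits $x$. So $x\notin\join h[I]$, which shows that $|x|$ is $h$-compact.

Next suppose $ha\not\sub\lam\{y\}$ for every $a$ in a filter $F$. Since $F$ is closed under finite meets, any finitely many of the conditions
\[
\text{not }xRy,\qquad x\in ha\quad(a\in F)
\]
on $x\in X$ can be met. By saturation some $x$ meets them all, and so $\bigcap h[F]\not\sub\lam\{y\}$. Thus $\lam\{y\}$ is $h$-cocompact.
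\end{proof}

\section{Canonicity of the generated variety}\label{sec:var}

For a class $\cS$ of polarities, write $\cS^+=\{P^+:P\in\cS\}$.

\begin{theorem}\label{main}
If $\cS$ is closed under ultraproducts, then the variety $\V$ generated by $\cS^+$ is closed under canonical extensions.
\end{theorem}

\begin{proof}
Any $\LL\in\V$ is a homomorphic image of a sublattice $\B$ of a product of members of $\cS^+$. By Corollary \ref{onto}, it is enough to show that $\B^\sg\in\V$. Given $u\not\le v$ in $\B^\sg$, we will find $P\in\cS$ and a homomorphism $\bar h\colon\B^\sg\to P^+$ with $\bar hu\not\sub\bar hv$. Taken together, these homomorphisms embed $\B^\sg$ in a product of members of $\cS^+$.

By (D), $\B$ has a filter $F$ and an ideal $I$ with $\meet F\le u$, $v\le\join I$ and $\meet F\not\le\join I$. Each pair $j=(a,b)\in F\times I$ has $a\not\le b$. So there are a projection $h_j\colon\B\to P_j^+$ with $P_j\in\cS$, and a point $x_j\in h_ja\setminus h_jb$. The sets
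\[
J_{a,b}=\{(a',b')\in F\times I:a'\le a\text{ and }b\le b'\}\qquad(a\in F,\ b\in I)
\]
have the finite intersection property, so they all belong to some ultrafilter $U$ on $F\times I$. Note that $x_j\in h_ja\setminus h_jb$ for every $j\in J_{a,b}$.

Let $(P,h)$ be an $\omega$-saturated ultrapower of the $\B$-model $\prod_U(P_j,h_j)$. Then $P\in\cS$. By \L o\'s's theorem, the point $x$ of $P$ determined by the $x_j$ satisfies
\[
x\in ha\setminus hb\qquad\text{for all }a\in F\text{ and }b\in I.
\]
By Lemma \ref{sat}, $h$ is tight and $x\notin\join h[I]$. Its complete extension $\bar h$ from Lemma \ref{ext} therefore has
\[\textstyle
x\in\bigcap h[F]=\bar h(\meet F)\sub\bar hu,\qquad
x\notin\join h[I]=\bar h(\join I)\supseteq\bar hv.
\]
So $\bar hu\not\sub\bar hv$, as required.
\end{proof}

The proof also shows that $\mathbf{SP}\cS^+$ is closed under canonical extensions, with $\B^\sg$ embedded in a product by a complete homomorphism. When $\cS$ is elementary, any $\omega$-saturated elementary extension can take the place of the ultrapower.

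\section{Additional operations}\label{sec:op}

The framework of \cite{G18} was designed for transfer to richer algebras, and this was carried out in \cite{Gdef}. The direct proof transfers as well.

Let the members of $\cS$ now carry further relations, of a fixed signature, and let their stable set lattices carry further finitary operations. Assume that each operation symbol $f$ is \emph{definable}: one first-order formula defines $f(A_1,\dots,A_n)$ in $(P,A_1,\dots,A_n)$, for all $P\in\cS$ and all $A_k\in P^+$. Assume also that each symbol is designated \emph{lower} or \emph{upper}. In every $P^+$, lower operations are to preserve all joins in each coordinate, and upper ones all meets.

All operations are then isotone throughout the generated variety. In the canonical extension of one of its members, a lower symbol is interpreted by
\begin{equation}\label{fsig}\textstyle
f^\sg(\vec u)=\join\{\meet f[\vec F]:\meet F_k\le u_k\text{ for all }k\},
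\end{equation}
where $f[\vec F]=f[F_1\times\dots\times F_n]$. An upper symbol is interpreted by the dual formula.

\begin{theorem}[Goldblatt \cite{Gdef}]\label{ops}
Under these assumptions, if $\cS$ is closed under ultraproducts, then the variety generated by the expanded stable set lattices is closed under canonical extensions.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{main}, with $\B$ a subalgebra and with each $h$ required to preserve the new operations. For $\B$-models this requirement is first-order, by definability. It remains to check that $\bar h\colon\B^\sg\to\C$ preserves the operations in the two cases used: $\C=\LL^\sg$ with $h$ onto $\LL$, and $\C=P^+$ with $(P,h)$ $\omega$-saturated. We treat a lower symbol $f$. Upper symbols are handled dually, with $X$ and $Y$ exchanged.

Let $K$ consist of the meets of filters of $\LL$ in the first case, and of the sets $|x|$ in the second. Its members are $h$-compact. We claim that in $\C$,
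\begin{align}
f(\vec c\,)&=\textstyle\join\{f(\vec d\,):d_k\in K\text{ and }d_k\le c_k\text{ for all }k\},\label{op1}\\
\textstyle\meet h[f[\vec F]]&=\textstyle f(\meet h[F_1],\dots,\meet h[F_n]).\label{op2}
\end{align}

In the first case, let $G_1,\dots,G_n$ be filters of $\LL$. By (C), any filter $G$ with $\meet G\le\meet G_k$ includes $G_k$. So \eqref{fsig} gives $f^\sg(\meet G_1,\dots,\meet G_n)=\meet f[\vec G]$. This turns \eqref{fsig} into \eqref{op1}, and with $G_k=h[F_k]$ it is \eqref{op2}.

In the second case, \eqref{op1} holds because $f$ preserves joins. The left side of \eqref{op2} includes the right because $f$ is isotone. For the converse, suppose the left side is not included in $\lam\{y\}$. Then $f(ha_1,\dots,ha_n)\not\sub\lam\{y\}$ for any choice of $a_k\in F_k$, so by \eqref{op1} there are $x_k\in ha_k$ with
\[
f(|x_1|,\dots,|x_n|)\not\sub\lam\{y\}.
\]
This is a first-order condition on $\vec x$ and $y$. As filters are closed under finite meets, saturation allows it to be met with each $x_k\in\bigcap h[F_k]$. So the right side of \eqref{op2} is not included in $\lam\{y\}$ either. Since the sets $\lam\{y\}$ are meet-dense, the claim is proved.

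Now apply the complete homomorphism $\bar h$ to \eqref{fsig}. By \eqref{op2},
\[\textstyle
\bar h(f^\sg(\vec u))=\join\{f(\meet h[F_1],\dots,\meet h[F_n]):\meet F_k\le u_k\text{ for all }k\}.
\]
Each term of this join lies below $f(\bar hu_1,\dots,\bar hu_n)$, since $\meet h[F_k]=\bar h(\meet F_k)$. Conversely, if $d_k\in K$ and $d_k\le\bar hu_k$ for all $k$, then \eqref{key} shows that the filters $F_{d_k}$ contribute a term, and this term lies above $f(\vec d\,)$. By \eqref{op1}, the join equals $f(\bar hu_1,\dots,\bar hu_n)$.
\end{proof}

For a polarity $(X,X,\ne)$, every subset of $X$ is stable, and relations on $X$ induce definable lower operations. Lattice homomorphisms between Boolean algebras automatically preserve complements. So the same proof gives the theorem of \cite{G89} on Boolean algebras with operators, of which Fine's theorem is the modal case.

\begin{thebibliography}{99}

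\bibitem{CK} Chang, C.C., Keisler, H.J.: Model Theory. North-Holland, Amsterdam (1973)

\bibitem{CPT} Conradie, W., Palmigiano, A., Tzimoulis, A.: Goldblatt--Thomason for LE-logics. arXiv:1809.08225

\bibitem{Cou} Coumans, D.: Generalising canonical extension to the categorical setting. arXiv:1204.3745

\bibitem{DMPW} Ding, Y., Manoorkar, K., Panettiere, M., Wang, R.: Toward the van Benthem characterization theorem for non-distributive modal logic. arXiv:2404.05574

\bibitem{Fine} Fine, K.: Some connections between elementary and modal logic. In: Proceedings of the Third Scandinavian Logic Symposium, pp.~15--31. North-Holland, Amsterdam (1975)

\bibitem{GH} Gehrke, M., Harding, J.: Bounded lattice expansions. J. Algebra \textbf{238}, 345--371 (2001)

\bibitem{GHV} Gehrke, M., Harding, J., Venema, Y.: MacNeille completions and canonical extensions. Trans. Amer. Math. Soc. \textbf{358}, 573--590 (2006)

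\bibitem{GJ} Gehrke, M., J\'onsson, B.: Bounded distributive lattice expansions. Math. Scand. \textbf{94}, 13--45 (2004)

\bibitem{G89} Goldblatt, R.: Varieties of complex algebras. Ann. Pure Appl. Logic \textbf{44}, 173--242 (1989)

\bibitem{Gfine} Goldblatt, R.: Fine's theorem on first-order complete modal logics. arXiv:1604.02196

\bibitem{G18} Goldblatt, R.: Canonical extensions and ultraproducts of polarities. arXiv:1709.09798

\bibitem{Gdef} Goldblatt, R.: Definable operators on stable set lattices. arXiv:1812.01264

\bibitem{Gmor} Goldblatt, R.: Morphisms and duality for polarities and lattices with operators. arXiv:1902.09783

\bibitem{JT} J\'onsson, B., Tarski, A.: Boolean algebras with operators, Part I. Amer. J. Math. \textbf{73}, 891--939 (1951)

\end{thebibliography}

\end{document}
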